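\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Rb}{\overline{R}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title[Invariants of down-up algebras]
{A short proof of the Kac-Watanabe-Gordeev theorem for down-up algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kirkman, Kuzmanovich and Zhang
that characterizes the complete intersections among the fixed subrings of
noetherian graded down-up algebras. The proof uses no presentations of
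these fixed subrings, and it shows that in the complete intersection case
the Betti numbers of the trivial module grow at most linearly.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

Throughout, $k$ is an algebraically closed field of characteristic zero,
and $A=A(\alpha,\beta)$ is a noetherian graded down-up algebra \cite{BR}.
Thus $A$ has generators $u,d$ of degree one and defining relations
$$d^2u=\alpha dud+\beta ud^2,\qquad du^2=\alpha udu+\beta u^2d,$$
where $\alpha,\beta\in k$ and $\beta\neq 0$. It is Artin-Schelter (AS)
regular of dimension three \cite{KMP}. We write $\Aut(A)$ for its group
of graded automorphisms.

By a theorem of Kac-Watanabe \cite{KW} and Gordeev \cite{G}, a finite
linear group whose ring of polynomial invariants is a complete
intersection is generated by bireflections. Kirkman, Kuzmanovich and Zhang
proved the following analogue; the terms are defined in Section \ref{sec1}.

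\begin{theorem}\cite[Theorem 0.3]{KKZ1}
\label{thm0.1}
For a finite subgroup $H$ of $\Aut(A)$, the following conditions are
equivalent.
\begin{enumerate}
\item[(C1)] $A^H$ is a complete intersection of type GK.
\item[(C2)] $A^H$ is cyclotomic Gorenstein and $H$ is generated by
bireflections.
\item[(C3)] $A^H$ is cyclotomic Gorenstein.
\end{enumerate}
\end{theorem}

The main difficulty is to pass from (C3) to (C1). The proof in
\cite{KKZ1}, which is the only one we know of, first describes the
Gorenstein fixed subrings of the regular algebras of dimension two and
lists eight families of monomial groups. It then works through the groups,
using explicit presentations of invariant rings and a spectral sequence
that transfers information from an associated graded algebra to $A^H$.

We replace all of this by an elementary observation: if a module $F$ is
an extension of a module $M$ by itself, then the Betti numbers of $M$ are
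bounded by the partial sums of those of $F$. We construct an $A^H$-module
of projective dimension at most two, and descend from it through at most
two such self-extensions to a factor ring of $A^H$ whose homology is that of
a commutative hypersurface. This gives a sharper statement than (C1).
Here $\preceq$ denotes coefficientwise inequality.

\begin{proposition}
\label{pro0.2}
Let $H$ be a finite subgroup of $\Aut(A)$. If $A^H$ is cyclotomic, then
$$\sum_{n\geq 0}\dim \Ext^n_{A^H}(k,k)\,z^n\;\preceq\;
\frac{(1+z)^3}{(1-z)^2}.$$
In particular, the $\Ext$-algebra of $A^H$ has GK-dimension at most two.
\end{proposition}

No result of \cite{KKZ1} is assumed, but we keep two of its ideas: the use
of the normal elements $du-aud$, and the study of the involution that $H$
induces on a Kleinian singularity. Our test for the cyclotomic property is
a variant of the trigonometric argument of Mossinghoff in
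\cite[Lemma 8.6]{KKZ1}; one count of zeros now handles both exceptional
families. The implication (C1) $\Rightarrow$ (C3) is known in greater
generality \cite[Theorem 0.4]{KKZ2}. We include a proof, which follows
\cite[Theorem 1.12]{KKZ2} and Stanley's treatment of Gorenstein invariants
\cite[Section 8]{St}. The self-extensions are modeled on two notions from
commutative algebra, exact zero divisors \cite{HS} and Conca generators
\cite{AIS}.

Sections \ref{sec1} and \ref{sec2} contain the background on Poincar\'e
series and down-up algebras. In Section \ref{sec3} we determine what the
cyclotomic condition says about $H$. Proposition \ref{pro0.2} is proved in
Section \ref{sec4}, and Theorem \ref{thm0.1} in Section \ref{sec5}.

\section{Preliminaries}
\label{sec1}

Modules are finitely generated graded left modules, and we suppress degree
shifts in isomorphisms and exact sequences. The Hilbert series of $M$ is
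$H_M(t)$, and the trace of a graded automorphism $g$ of $M$ is
$Tr_M(g,t)=\sum_i \operatorname{tr}(g|_{M_i})t^i$.

Suppose a finite group $H$ acts on $M$. For a character
$\psi:H\to k^\times$, put
$$M^\psi=\{x\in M: g(x)=\psi(g)x \text{ for all } g\in H\}.$$
The functors $M\mapsto M^\psi$ are exact. If $G$ is normal in $H$ and
$h\in H$, then averaging over $G$ gives Molien's formula
\begin{equation}
\label{E1.1}
Tr_{M^G}(h,t)=\frac{1}{|G|}\sum_{g\in hG}Tr_M(g,t).
\end{equation}
For $h=1$ this is the Hilbert series of $M^G$.

The following definitions are those of \cite[Sections 1 and 5]{KKZ1}.

\begin{definition}
\label{def1.1}
Let $R$ be a noetherian connected graded algebra.
\begin{enumerate}
\item $R$ is a \emph{complete intersection of type GK}, or a \emph{gci},
if $\Ext^*_R(k,k)$ has finite GK-dimension, in the sense that
$\dim\Ext^n_R(k,k)$ is bounded by a polynomial in $n$.
\item $R$ is \emph{AS Gorenstein} if, on each side, it has finite injective
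dimension $n$, and $\Ext^i_R(k,R)$ is one-dimensional for $i=n$ and zero
otherwise.
\item $R$ is \emph{cyclotomic} if $H_R(t)$ is a rational function whose
zeros are roots of unity. It is \emph{cyclotomic Gorenstein} if it is
also AS Gorenstein.
\item If $R$ has GK-dimension $n$, then $g\in\Aut(R)$ is a
\emph{bireflection} if $Tr_R(g,t)$ has a pole of order $n-2$ or $n-1$ at
$t=1$.
\end{enumerate}
\end{definition}

The Poincar\'e series of an $R$-module $M$ is
$$P^R_M(z)=\sum_{n\geq0}\beta_n(M)z^n,\qquad
\beta_n(M)=\dim\Tor^R_n(k,M)=\dim\Ext^n_R(M,k).$$
We call $F$ a \emph{self-extension} of $M$ if there is an exact sequence
$0\to M\to F\to M\to 0$.

\begin{lemma}
\label{lem1.2}
Let $R$ be a noetherian connected graded algebra.
\begin{enumerate}
\item If $F$ is a self-extension of $M$, then $P^R_M\preceq P^R_F/(1-z)$.
\item If $\Rb$ is a nonzero graded factor ring of $R$, then
$P^R_k\preceq P^{\Rb}_k\,P^R_{\Rb}$.
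\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cdots\to M^{(1)}\to M^{(0)}\to M\to0$ be exact, and let $Z$ be the
kernel of $M^{(0)}\to M$. The long exact sequence of $\Tor$ gives
$\beta_n(M)\leq\beta_n(M^{(0)})+\beta_{n-1}(Z)$, so by induction
$P^R_M\preceq\sum_i z^iP^R_{M^{(i)}}$. For (1), apply this to the exact
sequence $\cdots\to F\to F\to M\to 0$ obtained by splicing. For (2), apply
it to the minimal free resolution of $k$ over $\Rb$.
\end{proof}

We use two classical results of commutative algebra.

\begin{lemma}
\label{lem1.3}
\begin{enumerate}
\item {\rm(Klein; see \cite[Theorem 6.18]{LW})}
Let $G$ be a finite subgroup of $SL_2(k)$ and $S=k[x,y]^G$. If $G$ is cyclic
of order $n$ and diagonal in the basis $x,y$, then $S$ is generated by
$x^n,y^n,xy$. If $G$ is not cyclic, then
$S\cong k[X,Y,Z]/(X^2+p(Y,Z))$ as graded algebras, where $X,Y,Z$ have
positive degrees and $p\in (Y,Z)^3\setminus(Y,Z)^4$.
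\item {\rm(Tate \cite{Ta})}
Let $T=k[Y_1,Y_2,Y_3]/(f)$, where the $Y_i$ and $f\neq0$ are homogeneous of
positive degree. Then $P^T_k\preceq(1+z)^3/(1-z^2)=(1+z)^2/(1-z)$.
\end{enumerate}
\end{lemma}

In (1), $p$ is one of $Y^2Z+Z^m$ ($m\geq3$), $Y^3+Z^4$, $Y^3+YZ^3$ and
$Y^3+Z^5$. In (2), equality holds unless $T$ is a polynomial ring.

\section{Down-up algebras}
\label{sec2}

We regard $\Aut(A)$ as a subgroup of $GL(V)$, where $V=ku+kd$. Let $O$ be
the group of diagonal matrices in the basis $u,d$, and let $U$ be the group
of matrices that are diagonal or antidiagonal. The next lemma is due to
Kirkman and Kuzmanovich.

\begin{lemma}\cite[Proposition 1.1 and Theorem 1.5]{KK}
\label{lem2.1}
\begin{enumerate}
\item $\Aut(A)\subset U$, unless $(\alpha,\beta)$ is $(0,1)$ or $(2,-1)$.
\item If $g\in\Aut(A)$ has eigenvalues $\lambda,\mu$ on $V$, then
$$Tr_A(g,t)=\frac{1}{(1-\lambda t)(1-\mu t)(1-\lambda\mu t^2)},$$
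and the homological determinant of $g$ is $(\det g)^2$.
\end{enumerate}
\end{lemma}

Let $g\neq1$ have finite order. Then at most one of $\lambda,\mu,\lambda\mu$
equals $1$. Hence $Tr_A(g,t)$ has at most a simple pole at $t=1$, and $g$
is a bireflection of $A$ exactly when $\det g=1$ or $g$ has the eigenvalue
$1$ on $V$.

Let $D$ be the subalgebra of $A$ generated by $ud$ and $du$. The following
is the generalized Weyl algebra structure of $A$ found in \cite{KMP}.

\begin{lemma}
\label{lem2.2}
The algebra $D$ is a commutative polynomial ring in $ud$ and $du$, and $A$
is a free right $D$-module with basis $1,u^i,d^i$ $(i\geq1)$. For $w\in D$
we have
$$wu=u\sigma(w),\qquad dw=\sigma(w)d,$$
where $\sigma$ is the automorphism of $D$ given by $\sigma(ud)=du$ and
$\sigma(du)=\alpha du+\beta ud$.
\end{lemma}

\begin{proof}
For $w=ud$ and $w=du$ the displayed equations are either trivial or the
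defining relations. They give
$ud\cdot du=u\sigma(du)d=du\cdot ud$, and they show that
$\sum_{i\geq0}(u^iD+d^iD)$ is a left ideal, hence equal to $A$. By Lemma
\ref{lem2.1}(2),
$$H_A(t)=\frac{1+t}{1-t}\cdot\frac{1}{(1-t^2)^2},$$
so $D$ is a polynomial ring and the spanning set is a basis. Finally,
$\sigma$ is invertible because $\beta\neq 0$.
\end{proof}

\section{Cyclotomic fixed subrings}
\label{sec3}

From now on $H$ is a finite subgroup of $\Aut(A)$ and $R=A^H$. Since $A$ is
noetherian and $|H|$ is invertible, $R$ is noetherian \cite{Mo}. By
\eqref{E1.1} and Lemma \ref{lem2.1}(2), the series
$q(t)=(1-t^{2|H|})^3H_R(t)$ is a polynomial. It has integer coefficients
and $q(0)=1$.

\begin{lemma}
\label{lem3.1}
If $R$ is a gci, then $R$ is cyclotomic.
\end{lemma}

\begin{proof}
Let $\beta_{ij}=\dim\Tor^R_i(k,k)_j$. The minimal free resolution of $k$
gives
$$H_R(t)\sum_{i,j}(-1)^i\beta_{ij}t^j=1.$$
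Here $\beta_{ij}=0$ for $j<i$, and $\sum_j\beta_{ij}$ is bounded by a
polynomial in $i$. So both factors converge absolutely for $|t|<1$, and
$q$ has no zero in this disc. The monic integral polynomial
$t^{\deg q}q(1/t)$ therefore has all its roots in $0<|t|\leq1$. By
Kronecker's theorem they are roots of unity.
\end{proof}

\begin{lemma}
\label{lem3.2}
If $R$ is cyclotomic, then $(\det g)^2=1$ for all $g\in H$, and $R$ is AS
Gorenstein.
\end{lemma}

\begin{proof}
Put
$$\rho(t)=|H|\,\frac{H_R(t)}{H_A(t)}
=\sum_{g\in H}\frac{Tr_A(g,t)}{H_A(t)}\in\mathbb{Q}(t).$$
Its zeros and poles are roots of unity, so $\rho(1/t)=\pm t^l\rho(t)$ for
some integer $l$. The terms with $g\neq1$ vanish to order at least two at
$t=1$. Thus $\rho(1)=1$ and $\rho'(1)=0$, which forces the sign to be $+$
and $l=0$. Consequently
$$|H|=\rho(0)=\rho(\infty)=\sum_{g\in H}(\det g)^{-2},$$
and the character $\det^2$ is trivial. By Lemma \ref{lem2.1}(2), $H$ has
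trivial homological determinant. The fixed subring of a noetherian AS
Gorenstein algebra under a finite group with this property is AS Gorenstein
\cite[Theorem 3.3]{JZ}.
\end{proof}

Let $B=\Sym V$, the commutative polynomial ring on $V$.

\begin{proposition}
\label{pro3.3}
Suppose that $R$ is cyclotomic.
\begin{enumerate}
\item The algebra $B^H$ is generated by three homogeneous elements.
\item The $B^H$-module $B^{\det}$ is free of rank one.
\item The group $H$ is generated by bireflections of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G=H\cap SL(V)$ and $S=B^G$. If $H=G$, everything follows from Lemma
\ref{lem1.3}(1) and the description of the bireflections. Otherwise $G$ has
index two by Lemma \ref{lem3.2}. Fix $h\in H\setminus G$. It acts on $S$ as
an involution, with eigenspaces $B^H$ and $B^{\det}$.

\medskip\noindent
{\bf Claim:} \emph{$S$ has nonzero homogeneous generators $X_1,X_2,X_3$ such
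that $h$ fixes $X_1$ and $X_2$, and $h(X_3)=-X_3$.}

\medskip
Granting this, $B^H$ is generated by $X_1,X_2,X_3^2$, and
$B^{\det}=B^HX_3$. This gives (1) and (2). Moreover,
$$\frac{1}{|G|}\sum_{g\in hG}\frac{1}{\det(1-tg)}
=Tr_S(h,t)=(1-t^{\deg X_3})H_{B^H}(t)$$
has a pole at $t=1$, because $H_{B^H}(t)$ has a double pole there. So some
$g\in hG$ has the eigenvalue $1$. This element and $G$ generate $H$, which
gives (3). It remains to prove the claim.

\medskip\noindent
{\bf Case 1: $G$ is not cyclic.}
Write $S=k[X,Y,Z]/(f)$ with $f=X^2+p(Y,Z)$ as in Lemma \ref{lem1.3}(1), and
let $\fn=(X,Y,Z)$. Choose homogeneous elements $X_1,X_2,X_3$ that give a basis
of $\fn/\fn^2$ and whose images in $S$ are eigenvectors of $h$. Then $h$
lifts to $k[X,Y,Z]=k[X_1,X_2,X_3]$, with $h(X_i)=\epsilon_iX_i$ and
$h(f)=\epsilon f$, where $\epsilon_i,\epsilon\in\{\pm1\}$. By \eqref{E1.1},
$$\frac{1-\epsilon t^{\deg f}}{\prod_i(1-\epsilon_it^{\deg X_i})}
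=Tr_S(h,t)=\frac{1}{|G|}\sum_{g\in hG}\frac{1}{\det(1-tg)}.$$
The leading coefficients at $t=\infty$ give
$\epsilon\epsilon_1\epsilon_2\epsilon_3=-1$.

Since $f\equiv X^2$ modulo $\fn^3$, the class of $X$ in $\fn/\fn^2$ is an
eigenvector of the involution $h$, and $\epsilon=(\pm1)^2=1$. So either
exactly one $\epsilon_i$ is $-1$, as claimed, or $h$ acts as $-1$ on
$\fn/\fn^2$. In the latter case $h(X^2)\equiv0$ and $h(p)\equiv-p$ modulo
$(X)+\fn^4$. Then $h(f)=f$ gives $p\in(X)+\fn^4$, a contradiction.

\medskip\noindent
{\bf Case 2: $G$ is cyclic and $H$ is not abelian.}
Let $n=|G|$. The group $G$ is not scalar, so it has exactly two eigenlines.
These are permuted by $h$, and they are interchanged because $H$ is not
abelian. Choose an eigenvector $x$ and put $y=h(x)$. Then $h(y)=x$, as
$\det h=-1$, and we take $X_1=x^n+y^n$, $X_2=xy$, $X_3=x^n-y^n$.

\medskip\noindent
{\bf Case 3: $H$ is abelian.}
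Choose a basis $x,y$ in which $H$ is diagonal, and let $n=|G|$. If $n=1$, we
may assume $h(x)=x$ and $h(y)=-y$, and take $X_1=X_2=x$, $X_3=y$. Let
$n\geq2$. The algebra $S$ is generated by $x^n,y^n,xy$, and $h(xy)=-xy$. Let
$c\in\{0,1,2\}$ be the number of elements among $x^n,y^n$ that $h$
multiplies by $-1$. If $c=0$ we are done. We suppose $c\geq1$ and show that
$H_R(t)$ has a zero off the unit circle.

Put $\xi=(1+t^2)/(1-t^2)$ and $\eta=(1+t^n)/(1-t^n)$. Since $S$ is a free
$k[xy]$-module with basis $1,x^{ni},y^{ni}$ $(i\geq1)$, we have
$$H_S(t)=\frac{\eta}{1-t^2},\qquad
Tr_S(h,t)=\frac{(2-c)\eta+c\eta^{-1}}{2(1+t^2)}.$$
By \eqref{E1.1} and Lemma \ref{lem2.1}(2),
$$H_R(t)=\frac12\left(\frac{H_S(t)}{1-t^2}+\frac{Tr_S(h,t)}{1+t^2}\right)
=\frac{\eta\,\phi(t)}{4(1+t^2)^2},\quad\text{where }
\phi=2\xi^2+c\eta^{-2}+2-c.$$
On the unit circle,
\begin{equation}
\label{E3.1}
-\phi(e^{i\theta})=2\cot^2\theta+c\tan^2(n\theta/2)+c-2.
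\end{equation}
The poles of $\phi$ are the points with $t^2=1$ or $t^n=-1$, and
\eqref{E3.1} shows that each is double. Let $N$ be the number of these
points. As $\phi(0)=\phi(\infty)=4$, the function $\phi$ has $2N$ zeros in
$\mathbb{C}^\times$, counted with multiplicity.

The poles cut the circle into $N$ arcs. On each arc the right side of
\eqref{E3.1} has positive second derivative, so it has at most two zeros,
counted with multiplicity. On the arc $0<\theta<\pi/n$ it is positive:
we have $\cot\theta\geq1$ for $\theta\leq\pi/(2n)$, and $\tan(n\theta/2)>1$
for $\theta>\pi/(2n)$. Hence at most $2N-2$ zeros of $\phi$ lie on the
circle. Any other zero is a zero of $H_R(t)$, contrary to the hypothesis.
\end{proof}

\section{Proof of Proposition \ref{pro0.2}}
\label{sec4}

In this section $R$ is cyclotomic, so $\det^2=1$ on $H$. We first choose a
subspace $W$ of $k\,ud+k\,du$ with a basis of $H$-eigenvectors $w_i$. The
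character of $w_i$ is denoted by $\chi_i$. There are two types.

\medskip\noindent
{\bf Type I:} $H\subset O$, or $(\alpha,\beta)$ is $(0,1)$ or $(2,-1)$.
Let $a$ be a root of $x^2-\alpha x-\beta$; when $H\not\subset O$ we can and
do take $a=1$. Put $w_1=du-aud$ and $W=kw_1$. Then $\chi_1=\det$ and
$\sigma(w_1)=(\alpha-a)w_1$.

\medskip\noindent
{\bf Type II:} all other cases. By Lemma \ref{lem2.1}(1), $H\subset U$, and
$K=H\cap O$ has index two in $H$. Let $\nu$ be the character of $H$ with
kernel $K$. Put $w_1=du-ud$, $w_2=du+ud$ and $W=kw_1+kw_2$. Then
$\chi_1=\det$ and $\chi_2=\nu\det$.

\medskip
In both types $\sigma(W)=W$. By Lemma \ref{lem2.2}, $J=AW=WA$ is an
$H$-stable ideal, $J^n=AW^n$, and $A$ is a free right module over the
polynomial ring $k[W]$. The algebra $C=A/J$ is
$k\langle u,d\rangle/(du-aud)$ in Type I and $k[u,d]/(ud)$ in Type II. The
ring $\Rb=C^H$ is a factor ring of $R$.

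Let $e_i\in\{1,2\}$ be the order of $\chi_i$, and define
$$I=\sum_i Aw_i^{e_i},\qquad F=(A/I)^H=R/I^H.$$
Here $I$ is a left ideal, which need not be two-sided. Let $F(n)$ be the
image of $(J^n)^H$ in the left $R$-module $F$.

\begin{lemma}
\label{lem4.1}
\begin{enumerate}
\item $P^R_F\preceq(1+z)^{\dim W}$.
\item $F(n)/F(n+1)\cong\bigoplus_w C^{\chi_w}w$, where $w$ runs through the
products of $n$ distinct elements $w_i$ with $\chi_i\neq1$, and $\chi_w$ is the
character of $w$. Also $F(n)=0$ for $n>\dim W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the quotient of $k[W]$ by the elements $w_i^{e_i}$, so that
$A/I=A\otimes_{k[W]}E$. Tensoring the Koszul resolution of $E$ with $A$ gives
a free resolution of $A/I$ whose matrices have entries in $R$. Its
$H$-invariants form a free resolution of $F$, which proves (1).

The $n$th factor of the $W$-adic filtration of $E$ is $\bigoplus_w kw$, with
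$w$ as in (2). Tensoring with $A$ gives $\bigoplus_w Cw$, and
$(Cw)^H=C^{\chi_w}w$ because $\chi_w^2=1$. This proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro0.2}]
By Lemma \ref{lem1.2}(2), it suffices to show that
$P^{\Rb}_kP^R_{\Rb}\preceq(1+z)^3/(1-z)^2$.

\medskip\noindent
{\bf Case 1: Type I.}
By Proposition \ref{pro3.3}(1), the two-dimensional domain $B^H$ is a quotient
of a polynomial ring in three variables, necessarily by a principal ideal.
Lemma \ref{lem1.3}(2) and Proposition \ref{pro3.3}(2) therefore give
\begin{equation}
\label{E4.1}
P^{\Rb}_k\preceq\frac{(1+z)^2}{1-z},\qquad C^{\det}\cong\Rb,
\end{equation}
provided $a=1$, since then $C=B$.

If $a\neq1$, then $H\subset O$, and the monomials $u^id^j$ form a basis of
$H$-eigenvectors in both $C$ and $B$. The product of $\mathbf{m}=u^id^j$ and
$\mathbf{m}'=u^{i'}d^{j'}$ in $C$ is $\tau(\mathbf{m},\mathbf{m}')=a^{ji'}$
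times their product in $B$. The generator of $B^{\det}$ spans the lowest
degree component, so it can be taken to be a monomial, and it then generates
$C^{\det}$ freely over $\Rb$. As $\tau$ is multiplicative in each variable,
multiplying $[\mathbf{m}_1|\cdots|\mathbf{m}_n]$ by
$\prod_{i<j}\tau(\mathbf{m}_i,\mathbf{m}_j)$ is an isomorphism from the
reduced bar complex of $\Rb$ to that of $B^H$. So \eqref{E4.1} holds in this
case too.

By Lemma \ref{lem4.1}(2), either $F=\Rb$ or $F$ is a self-extension of $\Rb$.
Hence $P^R_{\Rb}\preceq(1+z)/(1-z)$, and the required bound follows.

\medskip\noindent
{\bf Case 2: Type II.}
Fix $s\in H\setminus K$; it interchanges $ku$ and $kd$. Let $\kappa$ be the
character by which $K$ acts on $u$, and let $m$ be its order. The algebra $C$
has basis $1,u^i,d^i$ $(i\geq1)$. So for a character $\psi$ of $H$ with
$\psi^2=1$, the positive degree part of $C^\psi$ has the basis
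$$T_{i,\psi}=u^i+\psi(s)s(u^i),\qquad
\text{where } i\geq1\text{ and }\kappa^i=\psi|_K.$$
Since $ud=0$ in $C$, we have $T_{m,1}T_{i,\psi}=T_{m+i,\psi}$. Thus
$\Rb=k[T_{m,1}]$, so $P^{\Rb}_k=1+z$, and each $C^\psi$ is zero or free of rank
one over $\Rb$. In particular $C^\nu$ is free on $T_{m,\nu}$. We must show that
\begin{equation}
\label{E4.2}
P^R_{\Rb}\preceq\frac{(1+z)^2}{(1-z)^2}.
\end{equation}

Suppose first that $\det|_K$ is trivial. Then $\{\chi_1,\chi_2\}=\{1,\nu\}$,
and the nonzero factors in Lemma \ref{lem4.1}(2) are $\Rb$ and $C^\nu$. The same
is true if $\det|_K$ is not a power of $\kappa$, for then
$C^{\chi_1}=C^{\chi_2}=0$ and $\chi_1\chi_2=\nu$. In both cases $F$ is a
self-extension of $\Rb$, and \eqref{E4.2} follows from Lemmas \ref{lem1.2}(1)
and \ref{lem4.1}(1).

In the remaining case $\det|_K$ is a power of $\kappa$ of order two. So $m=2j$
and $\det|_K=\kappa^j$ for some $j$, and
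$$J^3\subset I=Aw_1^2+Aw_2^2\subset J^2.$$
For $w\in W$ the element $u^jw$ is fixed by $K$, so
$$v(w)=u^jw+s(u^jw)$$
lies in $R$. A bar will denote the image of an element of $R$ in $F$. By Lemma
\ref{lem4.1}(2), we have $F/F(1)=\Rb$, the module $F(1)/F(2)$ is free over
$\Rb$ on the classes of $v(w_1)$ and $v(w_2)$, and $F(2)$ is free over $\Rb$ on
$\overline{\omega}$, where
$$\omega=u^mw_1w_2+s(u^mw_1w_2)=(u^m-s(u^m))w_1w_2.$$

For $w',w\in W$, let $b(w',w)$ be the coefficient of $w_1w_2$ in
$\sigma^j(w')w\in k[w_1,w_2]$. This is a nondegenerate bilinear form on $W$,
because $\sigma$ is invertible. When $v(w')v(w)$ is expanded, the two terms
that contain both $u^j$ and $d^j$ lie in $J^3$, by Lemma \ref{lem2.2} and because
$ud,du\in J$. The other two terms are $u^jw'u^jw=u^m\sigma^j(w')w$ and its image
under $s$. Therefore
\begin{equation}
\label{E4.3}
v(w')\,\overline{v(w)}=b(w',w)\,\overline{\omega}.
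\end{equation}

Since $\dim W=2$ and $k$ is algebraically closed, we can choose $w\neq0$ with
$b(w,w)=0$. Put $v=v(w)$ and $L=R\overline{v}\subset F$. By \eqref{E4.3} and the
nondegeneracy of $b$, the module $L$ contains $F(2)\cong\Rb$, and $L/F(2)$ is
free over $\Rb$ on the class of $v$. Thus $L$ is a self-extension of $\Rb$.

The surjection $R\to L$ given by $r\mapsto r\overline{v}$ kills $I^H$, because
$Iv\subset J^3\subset I$. It kills $v$ by \eqref{E4.3}. So it induces a surjection
$F/L\to L$ that raises degrees by $j+2$. From the bases above,
$$H_F(t)=\frac{(1+t^{j+2})^2}{1-t^m},\qquad
H_L(t)=\frac{t^{j+2}(1+t^{j+2})}{1-t^m}.$$
Hence $H_L(t)=t^{j+2}H_{F/L}(t)$, the surjection is an isomorphism, and $F$ is a
self-extension of $L$. Two applications of Lemma \ref{lem1.2}(1), together with
Lemma \ref{lem4.1}(1), give \eqref{E4.2}.
\end{proof}

\section{Proof of Theorem \ref{thm0.1}}
\label{sec5}

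\begin{proof}[Proof of Theorem \ref{thm0.1}]
Condition (C1) implies (C3) by Lemmas \ref{lem3.1} and \ref{lem3.2}. Condition
(C3) implies (C1) by Proposition \ref{pro0.2}, and it implies (C2) by Proposition
\ref{pro3.3}(3). That (C2) implies (C3) is trivial.
\end{proof}

\begin{remark}
\label{rem5.1}
The proof also identifies the groups that satisfy the three conditions. Once
$\det^2=1$ is known, the cyclotomic hypothesis is used only to exclude $n\geq2$,
$c\geq1$ in Case 3 of Proposition \ref{pro3.3}. Up to conjugacy in $GL(V)$, the
excluded groups with $c=1$ are the groups $Q_3$ of \cite{KKZ1} with $n\geq3$, and
those with $c=2$ are the groups $Q_4$. This recovers the criterion stated in
\cite[Theorem 0.7]{KKZ2}.
\end{remark}

\end{document}
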